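\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{One-dimensional non-interacting fermions in harmonic confinement: peaks of the correlation functions at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all local maxima of the $k$-body distribution function of $N$ non-interacting fermions in the ground state of a one-dimensional harmonic trap, for every $N$ and every $k\le N$. They are the $k$-tuples of distinct zeros of the Hermite polynomial $H_N$. In particular, the pair distribution function has exactly $N(N-1)$ peaks. This extends Stieltjes' electrostatic theorem from the joint probability density to all of its marginals. We give the heights and curvatures of the peaks, and obtain the corresponding classification for the Morse potential, the ring and the homogeneous gas. For an arbitrary smooth trap we show that the exchange correction at every bulk peak becomes negligible as $N\to\infty$. The results also hold for impenetrable bosons.
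\end{abstract}

\section{Introduction}

A chosen small number of fermionic atoms can now be prepared in the ground state of an optical trap \cite{serwane} and detected one by one \cite{holten}. When a single spin state is occupied, interactions are negligible and any spatial order is due to the exclusion principle. The most probable arrangement of the atoms is known as a Pauli crystal \cite{gajda,gajda2}. It is defined through the full $N$-body probability density, and one may ask how faithfully it is reflected in correlation functions of lower order. In two dimensions the maxima of the density need not lie at the crystal sites \cite{gajda}.

In a one-dimensional (1D) harmonic trap the positions of the fermions are distributed as the eigenvalues of the Gaussian unitary ensemble \cite{mehta,dean}. The same distribution describes the Tonks gas of impenetrable bosons \cite{girardeau,gwt}. Vignolo and Minguzzi \cite{vm} evaluated the density profile and the pair distribution function by a Green's function method. They read the oscillations as a signature of single level occupancy, and observed that the pair function has a number of maxima of order $N^2$.

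The maxima are known exactly at the two ends of the hierarchy of $k$-body functions. Gleisberg {\it et al.} \cite{gleisberg} showed that the density ($k=1$) has $N$ maxima, located at the zeros of $H_N$. By the electrostatic theorem of Stieltjes, the same zeros form the most probable configuration ($k=N$) \cite{szego,mehta}. The first result rests on a factorization of the derivative of the density, and the second on the convexity of the logarithmic energy. Neither argument extends to $1<k<N$, and we know of no earlier determination of all the maxima in this range, even for $k=2$.

In this paper we solve the problem for all $k$ and $N$. In Sec.~\ref{sec2} we express the first and second derivatives of the distribution functions through $2\times2$ matrices, and locate the peaks by a maximum principle in the complex plane. In Sec.~\ref{sec3} we treat other solvable confinements and then a general smooth trap. Section~\ref{sec4} contains a summary and some open points.

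\section{Correlations in harmonic confinement}
\label{sec2}

We set $\hbar=m=\omega_{ho}=1$ and fill the oscillator levels $\psi_0,\dots,\psi_{N-1}$. The one-body density matrix and the $k$-body distribution function are
\begin{equation}
K(x,y)=\sum_{j=0}^{N-1}\psi_j(x)\psi_j(y),\qquad
\rho_k(x_1,\dots,x_k)=\det[K(x_i,x_j)]_{i,j=1}^k .
\end{equation}
The density is $n(x)=K(x,x)$, and $\rho_2$ is the pair function of Ref.~\cite{vm}.

The occupied orbitals span $e^{-x^2/2}$ times the polynomials of degree below $N$. For $k\le N$ the matrix $K(x_i,x_j)$ is therefore positive definite whenever the $x_i$ are distinct. If two coordinates coincide then $\rho_k=0$, and the point is not a local maximum. Our main result is the following.

\begin{theorem}\label{th1}
Let $z_1,\dots,z_N$ be the zeros of $H_N$, and let $1\le k\le N$. The local maxima of $\rho_k$ are exactly the $N!/(N-k)!$ points $(z_{a_1},\dots,z_{a_k})$ with distinct indices. They are non-degenerate. At every other stationary point with distinct coordinates, the Hessian of $\rho_k$ has a positive eigenvalue.
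\end{theorem}

It is easy to see that these points are maxima. Hadamard's inequality $\rho_k\le\prod_i n(x_i)$ is an equality there, by the Christoffel--Darboux formula, and each factor is at a local maximum \cite{gleisberg}. The substance of the theorem is that there are no others.

\subsection{One-body density matrix}
\label{sec21}

For $v,w\in\mathbb R^2$ we write $v\wedge w=\det(v,w)$. We shall repeatedly use the fact that
\begin{equation}
Qv\wedge w=-v\wedge Qw=Qw\wedge v
\label{sym}
\end{equation}
for every traceless $2\times2$ matrix $Q$.

In terms of the column vector $u=(u_+,u_-)=(N/2)^{1/4}(\psi_N,\psi_{N-1})$, the Christoffel--Darboux formula reads
\begin{equation}
K(x,y)=\frac{u(x)\wedge u(y)}{x-y}.
\label{cd}
\end{equation}
The ladder relations $\psi_N'=-x\psi_N+\sqrt{2N}\psi_{N-1}$ and $\psi_{N-1}'=x\psi_{N-1}-\sqrt{2N}\psi_N$ have the form
\begin{equation}
\sigma(x)u'(x)=(B+xC)u(x),\qquad \Tr B=0,\qquad
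C=\kappa\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\label{ode}
\end{equation}
with $\sigma=1$, $\kappa=1$ and a constant real matrix $B$. Kernels of the type (\ref{cd}) and (\ref{ode}) are familiar from the work of Its {\it et al.} \cite{iiks} and of Tracy and Widom \cite{tw}.

In view of Sec.~\ref{sec3} we treat any real solution of Eq.~(\ref{ode}) on an open interval. We allow any $\kappa\ge0$, and any polynomial $\sigma$ of degree at most two that is positive on the interval. The physical coordinate $q$ is defined by $dq=dx/\sigma(x)$, so that
\begin{equation}
\mathcal K(x,y)=\sqrt{\sigma(x)\sigma(y)}\,K(x,y),\qquad
\rho_k=\det[\mathcal K(x_i,x_j)],\qquad F=\ln\rho_k .
\end{equation}
We call a configuration {\it stable} if the gradient of $F$ vanishes and its Hessian is negative semidefinite. This notion is the same in the coordinates $x$ and $q$, and every local maximum is stable. Theorem~\ref{th1} is then a special case of the next statement.

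\begin{theorem}\label{th2}
Let $K$ satisfy Eqs.~(\ref{cd}) and (\ref{ode}), and let $x_1,\dots,x_k$ be distinct points at which $[K(x_i,x_j)]$ is positive definite.

(i) For $\kappa>0$ the configuration is stable if and only if $u_+(x_i)=0$ for all $i$. The Hessian is then negative definite.

(ii) For $\kappa=0$ it is stable if and only if $K(x_i,x_j)=0$ for all $i\ne j$.
\end{theorem}

Equation~(\ref{ode}) enters the proof only through the response of $\mathcal K$ to a rigid shift in $q$. Since $\sigma$ is at most quadratic,
\[
\frac{\sigma'(x)+\sigma'(y)}2=\frac{\sigma(x)-\sigma(y)}{x-y}.
\]
Hence $\sqrt{\sigma(x)\sigma(y)}/(x-y)$ is annihilated by $\sigma(x)\partial_x+\sigma(y)\partial_y$. Using Eqs.~(\ref{sym})--(\ref{ode}) we obtain
\begin{equation}
[\sigma(x)\partial_x+\sigma(y)\partial_y]\,\mathcal K(x,y)
=\sqrt{\sigma(x)\sigma(y)}\;Cu(x)\wedge u(y).
\label{shift}
\end{equation}

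\subsection{Derivatives of the distribution functions}
\label{sec22}

We write $x_{ij}=x_i-x_j$, $\sigma_i=\sigma(x_i)$, $\partial_i=\partial/\partial x_i$, $D_i=\sigma_i\partial_i$ and $D=\sum_iD_i$. Let $\mathsf K$ be the matrix $K(x_i,x_j)$ and $G$ its inverse. We introduce
\begin{gather*}
\ell_j(x)=\sum_lK(x,x_l)G_{lj},\qquad
\tilde u(x)=u(x)-\sum_j\ell_j(x)u(x_j),\\
\tilde K(x,y)=K(x,y)-\sum_j\ell_j(x)K(x_j,y).
\end{gather*}
Since $\ell_j(x_i)=\delta_{ij}$, both $\tilde u$ and the symmetric kernel $\tilde K$ vanish when an argument equals one of the $x_i$. We also set
\[
e_i=\sum_jG_{ij}u(x_j),\quad f_i=\tilde u'(x_i),\quad
T_{ij}=\ell_j'(x_i),\quad S_{ij}=(\partial_x\partial_y\tilde K)(x_i,x_j).
\]

Equation~(\ref{cd}) gives $u(x)\wedge e_j=\sum_l(x-x_l)K(x,x_l)G_{lj}$. Putting $x=x_m$, multiplying by $G_{im}$ and summing over $m$, we get $e_i\wedge e_j=-x_{ij}G_{ij}$. Since $\tilde u(x)=u(x)-\sum_lK(x,x_l)e_l$, it follows that
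\[
\tilde u(x)\wedge e_j=(x-x_j)\ell_j(x).
\]
In turn,
\begin{align*}
\tilde u(x)\wedge\tilde u(y)
&=(x-y)K(x,y)-\sum_j\ell_j(x)\,[(x_j-y)+(x-x_j)]\,K(x_j,y)\\
&=(x-y)\tilde K(x,y).
\end{align*}
Differentiating the last two identities at the points $x_i$ completes the list
\begin{equation}
e_i\wedge e_j=-x_{ij}G_{ij},\qquad
f_i\wedge e_j=\delta_{ij}+x_{ij}T_{ij},\qquad
f_i\wedge f_j=x_{ij}S_{ij}.
\label{wedges}
\end{equation}

We attach to each point the real $2\times2$ matrix $A_i$ defined by
\[
A_iv=(v\wedge e_i)f_i+(v\wedge f_i)e_i .
\]
As $f_i\wedge e_i=1$, the vectors $e_i$ and $f_i$ form a basis, and
\begin{equation}
A_ie_i=-e_i,\qquad A_if_i=f_i .
\end{equation}
Thus $A_i$ is traceless and $A_i^2=1$. For traceless $Q$, Eq.~(\ref{sym}) yields
\begin{equation}
\Tr(QA_i)=2\,Qe_i\wedge f_i .
\label{trace}
\end{equation}

The derivatives of $F$ obey three identities:
\begin{align}
D_iD_jF&=\frac{\sigma_i\sigma_j}{x_{ij}^2}\Tr(A_iA_j)\qquad(i\ne j),
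\label{cross}\\
\sum_jD_iD_jF&=\sigma_i\Tr(CA_i),
\label{row}\\
G_{ii}\,D_iF&=\Big(C-\sum_{j\ne i}\frac{\sigma_jA_j}{x_{ij}^2}\Big)e_i\wedge e_i .
\label{grad}
\end{align}
Equations~(\ref{cross}) and (\ref{row}) have the form known for isomonodromic tau functions \cite{jmms,beh}, with the $A_i$ in the role of residue matrices. We derive all three directly.

Let $L_{ij}=(\partial_xK)(x_i,x_j)$, so that $T=LG$, and let $P_j$ be the projector on the $j$th coordinate axis. Then $\partial_j\mathsf K=P_jL+L^{\top}P_j$, and hence
\begin{equation}
\partial_j\ln\det\mathsf K=2T_{jj},\qquad
\partial_jG=-GP_jT-T^{\top}P_jG .
\label{dG}
\end{equation}
For $j\ne i$ this gives
\[
\partial_jT_{ii}
=\big[(\partial_x\partial_yK)(x_i,x_j)-(LGL^{\top})_{ij}\big]G_{ij}-T_{ij}T_{ji}
=S_{ij}G_{ij}-T_{ij}T_{ji}.
\]
Inserting Eq.~(\ref{wedges}), we find
\[
x_{ij}^2\,\partial_i\partial_jF
=2\big[(f_i\wedge e_j)(f_j\wedge e_i)-(f_i\wedge f_j)(e_i\wedge e_j)\big]
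=2A_je_i\wedge f_i .
\]
By Eq.~(\ref{trace}) this is Eq.~(\ref{cross}).

Next, Eq.~(\ref{shift}) gives $DF=\sum_{l,m}G_{lm}\,Cu(x_l)\wedge u(x_m)$. From Eqs.~(\ref{sym}) and (\ref{dG}),
\[
\partial_iDF=2\,Ce_i\wedge\Big[u'(x_i)-\sum_mT_{im}u(x_m)\Big]=2\,Ce_i\wedge f_i ,
\]
which is Eq.~(\ref{row}).

Finally, consider the diagonal element $g_i=G_{ii}/\sigma_i$ of the inverse of $[\mathcal K(x_l,x_m)]$. Equation~(\ref{shift}) gives
\[
\sigma_iDg_i=-Ce_i\wedge e_i .
\]
We can also evaluate the terms of $Dg_i$ one at a time. The cofactor $g_i\rho_k$ does not depend on $x_i$, so that $\sigma_iD_ig_i=-G_{ii}D_iF$. For $j\ne i$, Eqs.~(\ref{dG}) and (\ref{wedges}) give
\[
\sigma_iD_jg_i=-2\sigma_jG_{ij}T_{ji}
=-\frac{2\sigma_j}{x_{ij}^2}(e_i\wedge e_j)(f_j\wedge e_i)
=-\frac{\sigma_j}{x_{ij}^2}\,A_je_i\wedge e_i .
\]
Equating the two expressions for $\sigma_iDg_i$ proves Eq.~(\ref{grad}).

By Eqs.~(\ref{cross}) and (\ref{row}), the Hessian form on a complex vector $\xi$ is
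\begin{equation}
\sum_{i,j}\xi_i\bar\xi_j\,D_iD_jF
=\sum_i\sigma_i|\xi_i|^2\Tr(CA_i)
-\sum_{i<j}\sigma_i\sigma_j\frac{|\xi_i-\xi_j|^2}{x_{ij}^2}\Tr(A_iA_j).
\label{hess}
\end{equation}

\subsection{Positions of the peaks}
\label{sec23}

Suppose that the configuration is stable. We use the condition on the Hessian to construct a continuous angle on the Riemann sphere, and the condition on the gradient to show that this angle is constant.

For complex $\zeta$ different from the $x_j$, define the real traceless matrix
\begin{equation}
U(\zeta)=C-\sum_jp_jA_j,\qquad p_j=\frac{\sigma_j}{|\zeta-x_j|^2}.
\end{equation}
We choose $\xi_j=1/(\zeta-x_j)$ in Eq.~(\ref{hess}). Since $\xi_i-\xi_j=x_{ij}\xi_i\xi_j$, the right-hand side becomes
\[
\sum_ip_i\Tr(CA_i)-\sum_{i<j}p_ip_j\Tr(A_iA_j)
=\kappa^2+\sum_jp_j^2-\tfrac12\Tr U^2 .
\]
Stability therefore requires
\begin{equation}
\tfrac12\Tr U(\zeta)^2\ \ge\ \kappa^2+\sum_jp_j^2\ >\ 0 .
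\label{hyp}
\end{equation}
Thus $U(\zeta)$ has real eigenvalues $\pm\Lambda(\zeta)$, with $\Lambda>0$, for every $\zeta$.

The normalized matrix $\hat U=U/\Lambda$ extends continuously to the whole sphere $\mathbb C\cup\{\infty\}$. Its value at $x_j$ is $-A_j$. For $\kappa>0$ its value at infinity is $C/\kappa$. For $\kappa=0$ the matrix $|\zeta|^2U$ tends to $U_\infty=-\sum_j\sigma_jA_j$, and Eq.~(\ref{hyp}) gives $\frac12\Tr U_\infty^2\ge\sum_j\sigma_j^2>0$, so the limit exists in this case too.

The eigenline of $\hat U$ with eigenvalue $+1$ is then a continuous function on the sphere. The sphere is simply connected, so this line is spanned by
\[
b(\zeta)=(\cos\Theta(\zeta),\sin\Theta(\zeta))
\]
for a continuous, single-valued real function $\Theta$. This function attains both its maximum and its minimum. At least one of the two is attained at a finite point $\zeta_0$, since they can both be attained at infinity only if $\Theta$ is constant. We put $e=b(\zeta_0)$ and define the real rational function
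\begin{equation}
h(\zeta)=(Ce\wedge e)\,\zeta+\sum_j\frac{\sigma_j\,(A_je\wedge e)}{\zeta-x_j}.
\label{h}
\end{equation}
Off the real axis it satisfies
\begin{equation}
\frac{{\rm Im}\,h(\zeta)}{{\rm Im}\,\zeta}=U(\zeta)e\wedge e .
\label{imh}
\end{equation}

The quantity (\ref{imh}) cannot take both signs near $\zeta_0$. To see this, let $b^\perp=(-\sin\Theta,\cos\Theta)$ and $\delta=\Theta(\zeta_0)-\Theta(\zeta)$. We have $\hat Ub=b$ and $\hat Ub^\perp=-b^\perp+\gamma b$, with a continuous function $\gamma$. As $e=b\cos\delta+b^\perp\sin\delta$,
\[
\hat Ue\wedge e=\sin\delta\,(2\cos\delta+\gamma\sin\delta).
\]
Near $\zeta_0$ this has the sign of $\delta$, and $\delta$ does not change sign because $\zeta_0$ is an extremum.

We now show that $h$ is constant, distinguishing two cases.

{\it (a) The point $\zeta_0$ is not real.} Equation~(\ref{imh}) gives ${\rm Im}\,h(\zeta_0)=0$, and ${\rm Im}\,h$ does not change sign nearby. By the open mapping theorem $h$ is constant.

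{\it (b) The point $\zeta_0$ is real.} If it is none of the $x_i$, then $h'(\zeta_0)=U(\zeta_0)e\wedge e=0$. If $\zeta_0=x_i$, then $A_ie=-e$, so $e$ is parallel to $e_i$ and the $i$th pole in Eq.~(\ref{h}) is absent. In that case
\[
h'(x_i)=\Big(C-\sum_{j\ne i}\frac{\sigma_jA_j}{x_{ij}^2}\Big)e\wedge e=0,
\]
by Eq.~(\ref{grad}) and $D_iF=0$. Either way $h$ is regular at $\zeta_0$ and $h'(\zeta_0)=0$.

If $h$ were not constant, we would have $h(\zeta)=h(\zeta_0)+c(\zeta-\zeta_0)^r+\dots$, with real coefficients, $c\ne0$ and $r\ge2$. At $\zeta=\zeta_0+\varepsilon\exp(i\vartheta)$ the quantity (\ref{imh}) would equal
\[
c\,\varepsilon^{r-1}\frac{\sin r\vartheta}{\sin\vartheta}+O(\varepsilon^r).
\]
For small $\varepsilon$ this has opposite signs at $\vartheta=\pi/(2r)$ and $\vartheta=3\pi/(2r)$, which is a contradiction.

Since $h$ is constant, Eq.~(\ref{imh}) shows that $\hat U(\zeta)e=\pm e$ everywhere. The sign is positive at $\zeta_0$, and by continuity it is positive on the whole sphere. At $\zeta=x_j$ this means that $e_j$ is parallel to $e$. For $\kappa>0$ the value at infinity gives $Ce=\kappa e$, and for $\kappa=0$ this relation is trivial. Recalling that $u(x_i)=\sum_j\mathsf K_{ij}e_j$, we conclude that
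\begin{equation}
u(x_1),\dots,u(x_k)\ \text{are multiples of one vector } e\ne0\ \text{with}\ Ce=\kappa e .
\label{aligned}
\end{equation}

For $\kappa>0$ this condition is equivalent to $u_+(x_i)=0$ for all $i$. For $\kappa=0$ it is equivalent, by Eq.~(\ref{cd}), to $K(x_i,x_j)=0$ for all $i\ne j$. The conditions of Theorem~\ref{th2} are therefore necessary.

\subsection{Curvatures and heights of the peaks}
\label{sec24}

Conversely, assume (\ref{aligned}). Each $e_i$ is then a non-zero multiple of $e$, so $A_ie=-e$ for all $i$. Equation~(\ref{grad}) shows that the gradient of $F$ vanishes. In a basis whose first vector is $e$, the matrices $C$ and $A_i$ are triangular, with diagonals $(\kappa,-\kappa)$ and $(-1,1)$. Hence $\Tr(CA_i)=-2\kappa$ and $\Tr(A_iA_j)=2$, and for real $\xi$ Eq.~(\ref{hess}) becomes
\begin{equation}
\sum_{i,j}\xi_i\xi_j\,D_iD_jF
=-2\kappa\sum_i\sigma_i\xi_i^2-2\sum_{i<j}\sigma_i\sigma_j\frac{(\xi_i-\xi_j)^2}{x_{ij}^2}.
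\label{curv}
\end{equation}
This form is negative semidefinite, and it is negative definite for $\kappa>0$. The proof of Theorems~\ref{th1} and~\ref{th2} is complete.

We return to the harmonic trap. There Eq.~(\ref{curv}) is the Hessian of $\ln[\prod_{i<j}x_{ij}^2\prod_i\exp(-x_i^2)]$. The $N-k$ unobserved particles thus affect the curvature of $\ln\rho_k$ at a peak only through the position of the peak.

The matrix $\mathsf K$ is diagonal at a peak, so the height is
\begin{equation}
\rho_k(z_{a_1},\dots,z_{a_k})=\prod_{i=1}^kn(z_{a_i}),\qquad
n(z_a)=N\psi_{N-1}^2(z_a)=\tfrac12\psi_N'(z_a)^2 .
\end{equation}
The factors can be ordered by Sonin's classical argument \cite{szego}. The even function $\psi_N'^{\,2}+(2N+1-x^2)\psi_N^2$ has derivative $-2x\psi_N^2$, so $n(z_a)$ decreases strictly with $|z_a|$. Since $\rho_k$ vanishes at infinity, its absolute maximum is attained precisely when the points occupy $k$ zeros of $H_N$ closest to the trap centre.

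Other stationary points do exist. For instance, at any $k$ distinct zeros of $H_{N-1}$ the argument above applies with $Ce=-e$. The gradient vanishes, but the first term of Eq.~(\ref{curv}) changes sign, and a small rigid shift increases $\rho_k$.

The count of the peaks is robust. Take a compact set of configurations with distinct coordinates which contains all the peaks in its interior. Any function sufficiently close to $\rho_k$ in the $C^2$ norm has exactly $N!/(N-k)!$ local maxima in that interior. Indeed, a limit of stable points is stable, and each non-degenerate maximum persists uniquely under a small perturbation.

Theorem~\ref{th1} holds unchanged for the Tonks gas, which has the same $\rho_k$ \cite{girardeau}. It also extends to a time-dependent trap frequency, including free expansion, since the probability density then evolves by a dilatation \cite{mg}.

\section{Correlations in other confinements}
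\label{sec3}

\subsection{Morse potential and classical ensembles}

Let $\phi_j$ be the orthonormal Laguerre or Jacobi functions, that is, the orthonormal polynomials multiplied by the square root of the weight. The kernel $\sum_{j<N}\phi_j(x)\phi_j(y)$ has the form (\ref{cd}) with $u$ proportional to $(\phi_N,\phi_{N-1})$. The standard differentiation formulae \cite{szego,tw} give Eq.~(\ref{ode}), with constant off-diagonal elements and the following data.

For the weight $x^\alpha e^{-x}$ with $\alpha>-1$, one has $\sigma=x$ and $\kappa=1/2$. The diagonal elements of $B+xC$ are $\pm(N+\alpha/2-x/2)$.

For the weight $(1-x)^\alpha(1+x)^\beta$ with $\alpha,\beta>-1$, one has $\sigma=1-x^2$ and $\kappa=N+(\alpha+\beta)/2>0$. The diagonal elements are $\pm[(\beta^2-\alpha^2)/(4\kappa)-\kappa x]$.

By Theorem~\ref{th2}, {\it for every $k\le N$ the local maxima of
\[
\prod_{i=1}^k\sigma(x_i)\,\det[K(x_i,x_j)]
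\]
in the open interval of orthogonality are exactly the $k$-tuples of distinct zeros of $L_N^{(\alpha)}$ or of $P_N^{(\alpha,\beta)}$, respectively.} For $k=N$ the Jacobi case is Stieltjes' original problem, with fixed charges $(\alpha+1)/2$ and $(\beta+1)/2$ at the end points \cite{szego}.

The Laguerre case describes fermions in the Morse potential $V(q)=\lambda^2(e^{2q}-2e^q)/2$; this mapping is discussed in Ref.~\cite{gautie}. With $x=2\lambda e^q$, the bound states are proportional to
\[
x^{\lambda-j-1/2}e^{-x/2}L_j^{(2\lambda-2j-1)}(x),\qquad 0\le j<\lambda-\tfrac12 .
\]
The lowest $N$ of them span $x^{\lambda-N+1/2}e^{-x/2}$ times the polynomials of degree below $N$. Since $dq=dx/x$, the density matrix in the coordinate $q$ is $\mathcal K$ with $\alpha=2\lambda-2N$. For any number $N<\lambda+1/2$ of bound fermions, $\rho_k$ thus has exactly $N!/(N-k)!$ peaks. Their coordinates are the solutions of $L_N^{(2\lambda-2N)}(2\lambda e^q)=0$.

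\subsection{Homogeneous gas and ring}
\label{sec32}

The homogeneous gas has $K(x,y)=\sin[k_F(x-y)]/[\pi(x-y)]$. This corresponds to $u=\pi^{-1/2}(\sin k_Fx,\cos k_Fx)$, $\sigma=1$ and $\kappa=0$. The matrix $\mathsf K$ is positive definite because distinct exponentials are linearly independent. By Theorem~\ref{th2}, {\it a configuration of distinct points is stable if and only if all its separations are integer multiples of $\pi/k_F$.}

For $N$ fermions occupying consecutive momenta on a ring, the density matrix is
\[
\mathcal K=\frac{\sin[N(q-q')/2]}{2\pi\sin[(q-q')/2]},
\]
up to phases that drop out of $\rho_k$. We choose the origin so that no point lies at $q=\pi$, and set $x=\tan(q/2)$. Equations~(\ref{cd}) and (\ref{ode}) then hold with $\sigma=(1+x^2)/2$, $\kappa=0$ and $u=\pi^{-1/2}(\sin(Nq/2),\cos(Nq/2))$. For $k\le N$, {\it the stable configurations are exactly the sets of $k$ vertices of a regular $N$-gon.}

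In both systems the density is constant and the stable configurations saturate Hadamard's inequality. Every local maximum of $\rho_k$ is therefore an absolute maximum.

\subsection{Smooth potentials at large particle number}

We now restore $\hbar$ and take $\hat H=-\hbar^2\partial_x^2/2+V(x)$. The potential is smooth and tends to $+\infty$ at both ends, and it may have several wells. All levels up to a fixed $\mu>\min V$ are filled, so that $N\to\infty$ as $\hbar\to0$. Let $J$ be a compact subset of the region $V<\mu$, and let $a(y)=\pi\hbar/\sqrt{2[\mu-V(y)]}$ be the local interparticle spacing.

Deleporte and Lambert \cite[Theorem II.1]{dl} proved that, as $\hbar\to0$,
\begin{equation}
a(y)\,K\big(y+a(y)s,\,y+a(y)t\big)\ \longrightarrow\ K_0(s,t)=\frac{\sin\pi(s-t)}{\pi(s-t)},
\label{univ}
\end{equation}
uniformly for $y\in J$ and for bounded $s$ and $t$. Together with Sec.~\ref{sec32} this leads to the following result.

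\begin{theorem}\label{th3}
Fix $k$, and take any sequence of local maxima $(x_1,\dots,x_k)\in J^k$ of $\rho_k$ along which $\hbar\to0$. Then
\[
\frac{\rho_k(x_1,\dots,x_k)}{n(x_1)\cdots n(x_k)}\longrightarrow1 .
\]
Moreover, for $i\ne j$ every finite limit point of $(x_i-x_j)/a(x_i)$ is a non-zero integer.
\end{theorem}

It suffices to prove this along subsequences on which every ratio $x_{ij}/a(x_i)$ converges or tends to $\pm\infty$. The points then fall into clusters, with $x_{ij}=O(\hbar)$ inside a cluster and $|x_{ij}|/\hbar\to\infty$ between clusters. In each cluster $c$ we pick one point $y_c$, put $a_c=a(y_c)$, and write $x_i=y_c+a_cs_i$. The coordinates $s_i$ converge. Consider the vectors
\[
v_c(s)=a_c^{1/2}K(y_c+a_cs,\,\cdot\,)\in L^2(\mathbb R).
\]
Because $K$ is a projector, $\rho_k$ equals the Gram determinant of the $v_c(s_i)$, up to a factor independent of the $s_i$.

By Eq.~(\ref{univ}), $\langle v_c(s),v_c(t)\rangle\to K_0(s,t)$, and in particular $\|v_c(s)\|\to1$. The part of $\|v_c(s)\|^2$ carried by the interval $|x-y_c|\le Ra_c$ tends to $\int_{-R}^RK_0(s,t)^2dt$, which is arbitrarily close to one for large $R$. For different clusters these intervals are eventually disjoint. Hence $\langle v_c(s),v_{c'}(t)\rangle\to0$ for $c\ne c'$.

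These limits also hold for derivatives. The Schr\"odinger equation gives
\[
v_c''(s)=\frac{2a_c^2}{\hbar^2}\,[V(y_c+a_cs)-\hat H]\,v_c(s),
\]
and the spectrum of $\hat H$ on the occupied space lies in $[\min V,\mu]$. On bounded intervals of $s$ the vectors $v_c$ and $v_c''$ are thus uniformly bounded, and by Taylor's formula so is $v_c'$. Differentiating the equation bounds all higher derivatives. By the Arzel\`a--Ascoli theorem the scalar products converge locally uniformly, together with all their derivatives.

We next exclude that two points of a cluster merge in the limit. Replacing the vectors of each cluster by their successive divided differences, we write the Gram determinant as
\[
W(s_1,\dots,s_k)\prod_c\ \prod_{i<j\in c}(s_i-s_j)^2 .
\]
Divided differences are averages of derivatives, so $W$ converges with all its derivatives. Its limit is a product of Gram determinants of divided differences of $\exp(i\eta s)$, regarded as functions of $\eta\in[-\pi,\pi]$. These functions are linearly independent even when nodes coincide, so the limit is strictly positive. For small $\hbar$ a local maximum therefore has distinct coordinates, and stationarity gives
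\[
2\sum_{j\in c,\,j\ne i}\frac1{s_i-s_j}=-\frac{\partial\ln W}{\partial s_i}=O(1).
\]
The elementary identity
\[
\sum_i\Big(\sum_{j\ne i}\frac1{s_i-s_j}\Big)^2=\sum_{i\ne j}\frac1{(s_i-s_j)^2}
\]
then bounds the separations in each cluster away from zero.

We may now pass to the limit in the gradient and Hessian of $\ln\rho_k$. The limiting function is a sum over clusters of $\ln\det[K_0(s_i,s_j)]$, so each limiting cluster is a stable configuration of the homogeneous gas with $k_F=\pi$. By Sec.~\ref{sec32} its separations are non-zero integers. The Gram matrix consequently tends to the identity, which proves Theorem~\ref{th3}.

\section{Summary and concluding remarks}
\label{sec4}

We have found all the peaks of all the ground-state distribution functions of the harmonically trapped 1D Fermi and Tonks gases. The estimate of order $N^2$ in Ref.~\cite{vm} becomes the exact number $N(N-1)$, and the $k$-body function has $N!/(N-k)!$ peaks with explicit positions, heights and curvatures. The results of Gleisberg {\it et al.} and of Stieltjes are the cases $k=1$ and $k=N$. Every peak is a subset of the Pauli crystal and every subset gives a peak, so integrating out particles neither displaces a peak nor creates a new one.

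The same holds for the Morse potential and, up to rotations, for the ring. For a general smooth trap we have shown that the bulk peaks are asymptotically free of exchange corrections, but we have not counted them. The hard-wall box is not covered by Theorem~\ref{th2}, because its physical coordinate is not the variable $q$ of the corresponding Jacobi ensemble. An exact count for the box, and at finite interaction strength, remains to be found.

\begin{thebibliography}{99}
\bibitem{serwane} Serwane F, Z\"urn G, Lompe T, Ottenstein T B, Wenz A N and Jochim S 2011 {\it Science} {\bf 332} 336
\bibitem{holten} Holten M, Bayha L, Subramanian K, Heintze C, Preiss P M and Jochim S 2021 {\it Phys. Rev. Lett.} {\bf 126} 020401
\bibitem{gajda} Gajda M, Mostowski J, Sowi\'nski T and Za{\l}uska-Kotur M 2016 {\it EPL} {\bf 115} 20012
\bibitem{gajda2} Gajda M, Mostowski J, Pylak M, Sowi\'nski T and Za{\l}uska-Kotur M 2020 {\it Symmetry} {\bf 12} 1886
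\bibitem{mehta} Mehta M L 2004 {\it Random Matrices} 3rd edn (Amsterdam: Elsevier)
\bibitem{dean} Dean D S, Le Doussal P, Majumdar S N and Schehr G 2016 {\it Phys. Rev.} A {\bf 94} 063622
\bibitem{girardeau} Girardeau M 1960 {\it J. Math. Phys.} {\bf 1} 516
\bibitem{gwt} Girardeau M D, Wright E M and Triscari J M 2001 {\it Phys. Rev.} A {\bf 63} 033601
\bibitem{vm} Vignolo P and Minguzzi A, One-dimensional non-interacting fermions in harmonic confinement: equilibrium and dynamical properties, arXiv:cond-mat/0202086
\bibitem{gleisberg} Gleisberg F, Wonneberger W, Schl\"oder U and Zimmermann C 2000 {\it Phys. Rev.} A {\bf 62} 063602
\bibitem{szego} Szeg\H{o} G 1975 {\it Orthogonal Polynomials} 4th edn (Providence, RI: American Mathematical Society); see Sec.~6.7 for Stieltjes' theorem
\bibitem{iiks} Its A R, Izergin A G, Korepin V E and Slavnov N A 1990 {\it Int. J. Mod. Phys.} B {\bf 4} 1003
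\bibitem{tw} Tracy C A and Widom H 1994 {\it Commun. Math. Phys.} {\bf 163} 33
\bibitem{jmms} Jimbo M, Miwa T, M\^ori Y and Sato M 1980 {\it Physica} D {\bf 1} 80
\bibitem{beh} Bertola M, Eynard B and Harnad J 2006 {\it Commun. Math. Phys.} {\bf 263} 401
\bibitem{mg} Minguzzi A and Gangardt D M 2005 {\it Phys. Rev. Lett.} {\bf 94} 240404
\bibitem{gautie} Gauti\'e T, Bouchaud J-P and Le Doussal P 2021 {\it J. Phys. A: Math. Theor.} {\bf 54} 255201
\bibitem{dl} Deleporte A and Lambert G, Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators, arXiv:2109.02121
\end{thebibliography}

\end{document}
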